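\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gl}{\lambda}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Diffusion in an arbitrary stable environment]
{The limit law of a diffusion in an arbitrary stable environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion in a non-monotone strictly stable environment of index $\ga$, divided by $(\log t)^\ga$, has a limit in distribution. The limit law has been computed for symmetric environments (Kesten, Tanaka) and for spectrally one-sided ones (Cheliotis). We compute it for every index and every skewness. The Mittag-Leffler functions of the one-sided case are replaced by explicit entire functions built from a ratio of gamma functions. We also give all the moments, the exact bias of the diffusion, and the decay rates of the two tails.
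\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $w=(w_t)_{t\in\RR}$ be, under a measure $\PP$, a c\`adl\`ag process with stationary independent increments and $w_0=0$. Given the environment $w$, let $\omega$ be the diffusion that starts at $0$ and has generator
\[
\frac12e^{w(x)}\frac{d}{dx}\Big(e^{-w(x)}\frac{d}{dx}\Big).
\]
We write $\mathcal P$ for the joint law of $(w,\omega)$.

Throughout, $w$ is strictly stable and not monotone. After a linear change of the parameter $t$, this means that
\begin{equation}\label{exponent}
\EE(e^{i\vartheta w_t})=\exp\big\{-t|\vartheta|^{\ga}e^{-i\pi(p-q)\sgn(\vartheta)/2}\big\}\qquad(t\ge0,\ \vartheta\in\RR),
\end{equation}
where $(p,q)\in(0,1]^2$ and $\ga=p+q$. The positivity parameter is $\rho:=\PP(w_1>0)=p/\ga$, and the process $-w$ has parameters $(q,p)$. The diagonal $p=q$ consists of the symmetric processes. The side $p=1$ consists of those without positive jumps, and the line $p+q=1$ of the Cauchy processes with drift.

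The following is a consequence of Schumacher's theorem \cite{SC}; see also \cite{KTT} and \cite[\S2.2]{CH}.

\begin{fact}\label{Schum}
Under $\mathcal P$, the ratio $\omega_t/(\log t)^\ga$ converges in distribution, as $t\to\infty$, to the bottom $b_1=b_1(w)$ of the valley of depth at least $1$ around the origin.
\end{fact}

The definition of $b_1$ is recalled in Section \ref{prelim}. We compute its law for all $(p,q)\in(0,1]^2$. To state the answer, put
\[
c:=\frac{\Gamma(\ga)^2}{\Gamma(p)\Gamma(q)},\qquad
g(s):=\frac{s+q}{s}\,\frac{\Gamma(p-s)\Gamma(q+s)}{\Gamma(\ga-s)\Gamma(\ga+s)},\qquad
\tilde g(s):=\frac{s-p}{s+q}\,g(s).
\]
We use $g$ and $\tilde g$ on the line $\re s=\gep$, with $\gep:=p/2$, where both are $O(|s|^{-\ga})$. For $\varphi\in\{g,\tilde g\}$ and $L>0$ let
\begin{equation}\label{Z}
Z_L[\varphi](\gl):=1+\sum_{n=1}^\infty\frac{\gl^n}{n!}\int_{[-L,L]^n}
\prod_{j<k}\frac{(t_j-t_k)^2}{\ga^2+(t_j-t_k)^2}\,
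\prod_{j=1}^n\frac{\varphi(\gep+it_j)}{2\pi\ga}\,dt_j .
\end{equation}
Let $P_L$ be the Taylor polynomial of degree $\lfloor1/\ga\rfloor$ of $\log Z_L[g]$ at $0$, and define
\begin{equation}\label{DN}
D_{p,q}:=\lim_{L\to\infty}e^{-P_L}Z_L[g],\qquad
N_{p,q}:=\lim_{L\to\infty}e^{-P_L}Z_L[\tilde g].
\end{equation}
We will see that these limits exist and are entire functions. For $\ga>1$ we have $P_L=0$, and they are just the series \eqref{Z} with $L=\infty$. Finally, set $s_0:=p$ and
\begin{equation}\label{mn}
m_n(p,q):=\int_{(\gep+i\RR)^n}\ \prod_{j=1}^n\frac{g(s_j)}{\ga+s_j-s_{j-1}}\,\frac{ds_j}{2\pi i}\qquad(n\ge1).
\end{equation}

\begin{theorem*}
Let $w$ satisfy \eqref{exponent} with any $(p,q)\in(0,1]^2$. Then $b_1$ has density
\begin{equation}\label{density}
f(x)=\begin{cases}
c\,\big(1-F_u(-x)\big)&\text{for }x\le0,\\
c\,\big(1-F_d(x)\big)&\text{for }x>0,
\end{cases}
\end{equation}
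where $F_u,F_d$ are the distribution functions on $(0,\infty)$ with
\begin{equation}\label{laplace}
\int_0^\infty e^{-\gl x}dF_u(x)=\frac{N_{q,p}(\gl)}{D_{q,p}(\gl)},\qquad
\int_0^\infty e^{-\gl x}dF_d(x)=\frac{N_{p,q}(\gl)}{D_{p,q}(\gl)}\qquad(\gl\ge0).
\end{equation}
For every integer $n\ge0$,
\begin{equation}\label{moments}
\EE(|b_1|^n;b_1<0)=c\,n!\,m_{n+1}(q,p),\qquad
\EE(b_1^n;b_1>0)=c\,n!\,m_{n+1}(p,q).
\end{equation}
Moreover, if $B,B'$ are independent Beta$(p,q)$ variables, then
\begin{equation}\label{bias}
\lim_{t\to\infty}\mathcal P(\omega_t<0)=\PP(b_1<0)=\PP(B+B'>1).
\end{equation}
\end{theorem*}

\begin{remark}\label{rembias}
The probability \eqref{bias} is strictly increasing in $p$ and strictly decreasing in $q$. In particular, the diffusion favors the left half-line exactly when $\rho>1/2$. For $p=1$ the probability equals $\Gamma(\ga)^2/\Gamma(2\ga-1)$, the value found in \cite{CH}. For the Cauchy process with drift it equals
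\[
\frac{\sin^2(\pi\rho)}{\pi^2}\sum_{k=1}^\infty\frac1{(k-\rho)^2}.
\]
\end{remark}

\begin{remark}\label{remML}
For $\ga\in(1,2]$ we have $N_{\ga-1,1}\equiv1$. Comparing \eqref{laplace} with the theorem of \cite{CH} then gives
\[
D_{\ga-1,1}(\gl)=\Gamma(\ga-1)\sum_{n\ge0}\frac{\gl^n}{\Gamma(\ga n+\ga-1)}.
\]
So the family $D_{p,q}$ extends a family of Mittag-Leffler functions, and $D_{1,1}(\gl)=\cosh\sqrt\gl$.
\end{remark}

The zeros of $D_{p,q}$ govern $f$ on the positive half-line. For the negative half-line one exchanges $p$ and $q$. For a zero $\zeta$ of $D_{p,q}$ put
\[
e_\zeta(x):=-c\Res_{\gl=\zeta}\frac{N_{p,q}(\gl)\,e^{\gl x}}{\gl\,D_{p,q}(\gl)} .
\]
We also need the constant
\begin{equation}\label{kappa}
\kappa:=-\lim_{t\to\infty}\frac1t\log\PP\Big(\sup_{0\le r\le r'\le t}(w_{r'}-w_r)\le1\Big).
\end{equation}
Singh \cite{SG}, who calls it $K^\#$, proved that it exists in $(0,\infty)$ and that $1/\kappa$ is the constant in the law of the iterated logarithm for the diffusion. He expressed it through zeros of Mittag-Leffler functions in the one-sided cases and left the general case open.

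\begin{corollary*}
Let $(p,q)\in(0,1]^2$.
\begin{enumerate}
\item[(i)] The number $-\kappa$ is a zero of $D_{p,q}$, no zero has larger real part, and $x^{-1}\log f(x)\to-\kappa$ as $x\to+\infty$.
\item[(ii)] For each $r>0$, only finitely many zeros have $\re\zeta\ge-r$, and
\[
f(x)=\sum_{\re\zeta\ge-r}e_\zeta(x)+o(e^{-rx})\qquad\text{as }x\to+\infty.
\]
\item[(iii)] If $\ga>1$, there are radii $r_k\to\infty$ such that $f(x)=\lim_k\sum_{|\zeta|<r_k}e_\zeta(x)$ for every $x>0$.
\end{enumerate}
\end{corollary*}

For $p=q=1$, part (iii) is Kesten's series $\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2\pi^2x/4}$. For $\ga\le1$ we do not know whether the expansion in (ii) converges. The Theorem has no such restriction.

The logarithmic scale in Fact \ref{Schum} goes back to Sinai \cite{SI}. The limit law was found by Kesten \cite{KE} in the Brownian case, and by Golosov \cite{GO} in the presence of a reflecting barrier. Tanaka \cite{TA} treated symmetric stable environments, and Cheliotis \cite{CH} the spectrally one-sided ones. These results cover the diagonal and two sides of the square $(0,1]^2$. To our knowledge, the law had not been computed at any other point.

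The form \eqref{density}, with $F_u,F_d$ the laws of the lengths of slopes, is taken from \cite{CH} and rests on the decomposition of Neveu and Pitman \cite{NP}. In \cite{CH} these two laws are found with scale functions, which are unavailable when there are jumps of both signs. We instead express $\PP(b_1>t)$ through one reflected process started from a Beta law. The potential of that process was computed by Kyprianou and Watson \cite{KW}, building on Baurdoux \cite{BA}. A Mellin transform turns their formula into a Cauchy kernel, whose Fredholm series is \eqref{Z}. Conjugating a Fredholm determinant by the Mellin transform is a familiar device elsewhere, see for example \cite{CGS}.

\section{Preliminaries}\label{prelim}

\subsection{Definition of $b_1$}
A point $z$ is a \textbf{$1$-minimum} of $w$ if there are $r<z<r'$ with $w_z=\inf_{[r,r']}w$ and $\min(w_r,w_{r'})\ge w_z+1$. A \textbf{$1$-maximum} is a $1$-minimum of $-w$.

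Since $\PP(w_t>0)=\rho\in(0,1)$ for all $t>0$, the point $0$ is regular for both half-lines, and $w$ oscillates at $\pm\infty$ \cite[Chapter VI]{BE}. The next fact holds for every L\'evy process with these two properties. It is contained in Lemmas 3 and 5 of \cite{CH} and the proof of the latter.

\begin{fact}\label{paths}
The following hold almost surely.
\begin{enumerate}
\item[(i)] The path $w$ is continuous at its one-sided local extrema. Its local maxima have distinct values, and so do its local minima.
\item[(ii)] The $1$-extrema form a sequence $\dots<x_{-1}<x_0\le0<x_1<\cdots$ with $x_k\to\pm\infty$ as $k\to\pm\infty$, in which maxima and minima alternate.
\item[(iii)] If $x_k$ is a $1$-maximum, then $w\le w_{x_k}$ on $[x_{k-1},x_{k+1}]$ and $w_{x_{k\pm1}}\le w_{x_k}-1$. The symmetric statement holds for $1$-minima.
\end{enumerate}
\end{fact}

The variable $b_1$ is whichever of $x_0,x_1$ is a $1$-minimum. We call $[x_k,x_{k+1}]$ a \textbf{downward slope} if $x_k$ is a $1$-maximum, and an \textbf{upward slope} otherwise.

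\subsection{Some facts about the reflected process}
For $x\in[0,1]$ let
\[
Y_t:=\max\Big\{x+w_t,\ w_t-\inf_{[0,t]}w\Big\},\qquad T:=\inf\{t\ge0:Y_t>1\}.
\]
Then $Y$ is a Markov process, and we write $\PP_x,\EE_x$ to indicate its starting point. Define
\[
Q_t\psi(x):=\EE_x(\psi(Y_t);t<T),\qquad R\psi:=\int_0^\infty Q_t\psi\,dt .
\]
Let $\beta$ be the Beta$(p,q)$ law, with density proportional to $y^{p-1}(1-y)^{q-1}$, and let $B$ have law $\beta$. We write $\beta\psi$ for $\int\psi\,d\beta$. Put
\begin{equation}\label{u}
u(y):=\frac1{\Gamma(\ga)}\Big(y^q(1-y)^{p-1}+q\int_y^1r^{q-1}(1-r)^{p-1}dr\Big)\qquad(0\le y<1),
\end{equation}
and $u:=0$ on $[1,\infty)$. Finally, let
\[
U\psi(x):=\int_x^1u(x/z)\,z^{\ga-1}\psi(z)\,dz,\qquad V\psi(z):=\EE(\psi(zB)).
\]

\begin{fact}\label{potential}
\textup{(i)} The probability that $(x+w_t)_{t\ge0}$ leaves $[0,1]$ downwards is $h(x):=\PP(B<1-x)$.

\textup{(ii)} $R=UV$ on bounded Borel functions.
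\end{fact}

Part (i) is due to Rogozin \cite{RO}, and we use it in the form given in \cite[\S3]{KW}. Part (ii) restates the corollary to Theorem 5 of \cite{KW}, according to which the potential density of $(Y_t,\sup_{[0,t]}Y)$ at $(y,z)$ is
\[
\frac{\Gamma(\ga)}{\Gamma(p)\Gamma(q)}\,y^{p-1}(z-y)^{q-1}\,u(x/z)\qquad(0<y<z,\ z>x).
\]
The parameters in \cite{KW} include all $p,q<1$ with $p+q\ne1$. The others follow by continuity, as we check in Section \ref{lemmata}. At $x=0$, part (ii) gives
\begin{equation}\label{R0}
R\psi(0)=\frac1c\int_0^1(1-y)\psi(y)\,\beta(dy),\qquad \EE_0(T)=\frac{q}{\ga c}.
\end{equation}

\section{Preparation and proof of the Theorem}\label{main}

The set of $1$-extrema is stationary. Let $F_d(l)$ be the mean number of downward slopes that begin in $[0,1)$ and have length at most $l$, divided by the mean number of all downward slopes that begin in $[0,1)$. Define $F_u$ in the same way from upward slopes. The first two lemmas are proved in Section \ref{lemmata}.

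\begin{lemma}\label{palm}
The $1$-maxima and the $1$-minima both have intensity $c$, and $b_1$ has the density \eqref{density}.
\end{lemma}

\begin{lemma}\label{semigroup}
For all $t\ge0$ we have $\PP(b_1>t)=\beta Q_th$.
\end{lemma}

The next two are proved in Section \ref{mellin}. We drop $p,q$ from the notation for $m_n,D,N$, and set $m_0:=1$.

\begin{lemma}\label{chain}
The integrals \eqref{mn} converge absolutely, and $|m_n|\le C^n$ for some $C<\infty$. For all $n\ge0$ we have $\beta R^nh=c\,m_{n+1}$.
\end{lemma}

\begin{lemma}\label{dets}
The limits \eqref{DN} exist locally uniformly in $\mathbb C$, and near $0$
\begin{equation}\label{ratio}
\frac{N(\gl)}{D(\gl)}=\sum_{n\ge0}m_n(-\gl)^n .
\end{equation}
There is $\theta\in(\pi/2,\pi)$ such that, in the sector $|\arg\gl|\le\theta$, the function $D$ has no zeros and $N/D$ grows at most polynomially.
\end{lemma}

\begin{proof}[Proof of the Theorem]
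Lemma \ref{palm} gives \eqref{density}. Lemma \ref{semigroup} at $t=0$ gives
\[
\PP(b_1>0)=\beta h=\PP(B+B'<1).
\]
With Fact \ref{Schum} this proves \eqref{bias}.

For $n\ge1$ we have $R^n=\int_0^\infty\frac{t^{n-1}}{(n-1)!}Q_t\,dt$. Lemmas \ref{semigroup} and \ref{chain} therefore yield
\[
\EE(b_1^n;b_1>0)=n!\,\beta R^nh=c\,n!\,m_{n+1},
\]
and this holds for $n=0$ as well. By \eqref{density}, the left side equals $\frac c{n+1}\int x^{n+1}dF_d(x)$. Hence
\[
\int_0^\infty x^n\,dF_d(x)=n!\,m_n\qquad(n\ge0).
\]
As $m_n\le C^n$, the Laplace transform of $F_d$ is analytic in $\re\gl>-1/C$, and its Taylor series at $0$ is \eqref{ratio}. By analytic continuation it equals $N/D$ on $[0,\infty)$.

The upward slopes of $w$ are the downward slopes of $-w$, and $c$ is symmetric in $p,q$. So exchanging $p$ and $q$ gives the statements about $F_u$ and about the event $\{b_1<0\}$.
\end{proof}

\section{Mellin transform computations}\label{mellin}

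Let $K:=VU$ and $k(y):=\EE(u(yB))\ge0$. Then
\[
K\psi(z)=\int_0^1k(z/x)\,x^\ga\psi(x)\,\frac{dx}x\qquad(0<z\le1).
\]
For $0<\re s<p$, the beta integral gives
\begin{equation}\label{factors}
\EE(B^{-s})=\frac{\Gamma(\ga)\Gamma(p-s)}{\Gamma(p)\Gamma(\ga-s)},\qquad
\int_0^1u(y)y^{s-1}dy=\frac{s+q}s\,\frac{\Gamma(p)\Gamma(q+s)}{\Gamma(\ga)\Gamma(\ga+s)} .
\end{equation}
Multiplying the two, we get $\int_0^\infty k(y)y^{s-1}dy=g(s)$.

We now pass to logarithmic coordinates, replacing a function $\psi$ on $(0,1]$ by $e^{-\gep v}\psi(e^{-v})$, $v\ge0$. Then $K$ becomes $\sW\sM$, followed by restriction to $v\ge0$. Here $\sM$ is multiplication by $e^{-\ga v}1_{v\ge0}$, and $\sW$ is convolution on $\RR$ with the nonnegative integrable function $\sk(v):=e^{-\gep v}k(e^{-v})$.

We use the Fourier transform $\hat\psi(t)=\int e^{-itv}\psi(v)\,dv$ and write $s=\gep+it$, $s'=\gep+it'$. Then $\sW$ acts as multiplication by $g(s)$, and $\sM$ acts as the integral operator with kernel $(\ga+s-s')^{-1}$ with respect to $dt'/2\pi$.

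Put $\sigma:=\lfloor1/\ga\rfloor+1$. The functions $g,\tilde g$ belong to $L^\sigma\cap L^\infty$ on the line $\re s=\gep$. In particular $\sk^{*\sigma}\in L^2(\RR)$, so for all $v$
\begin{equation}\label{smoothing}
|(\sW\sM)^\sigma\psi(v)|\le(\sk^{*\sigma}*|\psi|)(v)\le\|\sk^{*\sigma}\|_2\|\psi\|_2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{chain}]
Splitting according to whether $|t-t'|\ge|t|/2$, we find
\[
\int_\RR\frac{dt'}{(1+|t-t'|)(1+|t'|)^{1+\ga}}\le\frac{C_1}{1+|t|}.
\]
The factor with $j=1$ in \eqref{mn} is $g(s_1)/(s_1+q)=O((1+|t_1|)^{-1-\ga})$. We integrate the absolute value of the integrand in the order $t_1,t_2,\dots$. Each integration, followed by multiplication by $|g|$, reproduces a bound of the same form at the cost of a fixed constant. This proves absolute convergence and $|m_n|\le C^n$.

Let $\psi_0(x):=x^{-p}$. By \eqref{factors}, for $\re s>0$,
\[
\int_0^1U\psi_0(x)x^{s-1}dx=\frac{\Gamma(p)\Gamma(q+s)}{s\,\Gamma(\ga)\Gamma(\ga+s)}
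=\frac{\EE((1-B)^s)}{c\,s}=\frac1c\int_0^1h(x)x^{s-1}dx .
\]
Both $U\psi_0$ and $h$ are continuous on $(0,1]$, so
\begin{equation}\label{hU}
h=c\,U\psi_0\quad\text{on }(0,1].
\end{equation}
Since $\beta\psi=V\psi(1)$, it follows that
\[
\beta R^nh=c\,V(UV)^nU\psi_0(1)=c\,K^{n+1}\psi_0(1).
\]

In logarithmic coordinates, $\sM$ sends $\psi_0$ to $\chi(v):=e^{-(q+\gep)v}1_{v\ge0}$, and $\hat\chi(t)=1/(s+q)$. For $n\ge1$, the function $(\sW\sM)^{n-1}\sW\chi$ is continuous, being the convolution of $\sk$ with a bounded function. Its Fourier transform is the integrand of \eqref{mn} integrated over $s_1,\dots,s_{n-1}$, and we have just seen that this is integrable. Fourier inversion at $v=0$ gives
\begin{equation}\label{mop}
K^n\psi_0(1)=\big((\sW\sM)^{n-1}\sW\chi\big)(0)=m_n ,
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dets}]
For a bounded function $\varphi$ on the line $\re s=\gep$, let $\sW[\varphi]$ be the Fourier multiplier with symbol $\varphi$, and let
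\[
\sA[\varphi]:=\sM^{1/2}\sW[\varphi]\sM^{1/2},\qquad \sA:=\sA[g],
\]
acting on $L^2(\RR)$. The inequality $\|f_1(v)f_2(-i\partial_v)\|_{2r}\le C_r\|f_1\|_{L^{2r}}\|f_2\|_{L^{2r}}$ for Schatten norms \cite[Theorem 4.1]{SM}, together with H\"older's inequality, gives
\begin{equation}\label{KSS}
\|\sA[\varphi]\|_r\le C_r'\|\varphi\|_{L^r}\qquad(1\le r<\infty).
\end{equation}
Write $\varphi_L:=\varphi1_{|t|\le L}$.

\emph{Step 1: finite $L$.} Let $\varphi\in\{g,\tilde g\}$. The operator $\sA[\varphi_L]$ is of trace class. By cyclicity, it has the same Fredholm determinant as the continuous kernel $\varphi(s)/(\ga+s-s')$ on $L^2([-L,L],dt/2\pi)$. Cauchy's determinant formula reads
\[
\det\Big[\frac1{\ga+s_j-s_k}\Big]_{j,k\le n}=\ga^{-n}\prod_{j<k}\frac{(t_j-t_k)^2}{\ga^2+(t_j-t_k)^2}.
\]
So Fredholm's expansion \cite[Theorem 3.10]{SM} shows that $Z_L[\varphi](\gl)=\det(1+\gl\sA[\varphi_L])$.

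Let $J$ be the above kernel for $\varphi=g$, and let $\gamma(s):=g(s)/(s+q)$. Because $\ga=p+q$,
\[
J(s,s')-\gamma(s)=\frac{g(s)}{s+q}\cdot\frac{s'-p}{\ga+s-s'} .
\]
The principal minors of this kernel coincide with those of $\tilde g(s)/(\ga+s-s')$. Its Fredholm determinant is therefore $Z_L[\tilde g]$. It is also a rank one perturbation of $J$. Hence, for small $\gl$,
\begin{equation}\label{ratioL}
\frac{Z_L[\tilde g](\gl)}{Z_L[g](\gl)}=1-\gl\int_{-L}^L(1+\gl J)^{-1}\gamma\,\frac{dt}{2\pi}=\sum_{n\ge0}m_{n,L}(-\gl)^n,
\end{equation}
where $m_{0,L}=1$ and $m_{n,L}$ is the integral \eqref{mn} restricted to $|t_j|\le L$. By Lemma \ref{chain}, $m_{n,L}\to m_n$.

\emph{Step 2: the limit.} We have $e^{-P_L}Z_L[g]=\det_\sigma(1+\gl\sA[g_L])$, where $\det_\sigma$ is the regularized determinant. This determinant is Lipschitz on bounded subsets of the Schatten class of order $\sigma$, and it vanishes exactly when its argument is not invertible \cite[Theorem 9.2]{SM}. By \eqref{KSS}, the first limit in \eqref{DN} exists locally uniformly, and
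\begin{equation}\label{Ddet}
D(\gl)={\det}_\sigma(1+\gl\sA).
\end{equation}
Similarly,
\[
e^{-P_L}Z_L[\tilde g]=e^{S_L}{\det}_\sigma(1+\gl\sA[\tilde g_L]),
\]
where $S_L$ is the Taylor polynomial of degree $\sigma-1$ of the logarithm of \eqref{ratioL}. The coefficients of $S_L$ converge, so the second limit exists too. Letting $L\to\infty$ in the Taylor coefficients of \eqref{ratioL}, we obtain \eqref{ratio}.

\emph{Step 3: the sector.} Since $q\le1$, the binomial series of $(1-y)^{q-1}$ has nonnegative coefficients. Thus $\EE(B^{-s})=\sum_{j\ge0}a_j/(p+j-s)$ with $a_j\ge0$. Also $u(0)>0$ and
\[
\Gamma(\ga)u'(y)=(1-p)\,y^q(1-y)^{p-2}.
\]
So the second expression in \eqref{factors} has the form $u(0)/s+\sum_{j\ge1}a_j'/(q+j+s)$ with $a_j'\ge0$.

For $t\ge0$, the first sum has argument in $[0,\pi/2)$ and the second has argument in $(-\pi/2,0]$. Hence $|\arg g(\gep+it)|<\pi/2$, and by conjugation the same is true for $t<0$. By Stirling's formula, $|\arg g(\gep+it)|\to\pi|p-q|/2<\pi/2$ as $|t|\to\infty$. Consequently $|\arg g|\le\theta_0$ on the whole line, for some $\theta_0<\pi/2$.

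By Plancherel's theorem, the numerical range of $\sA$ lies in the sector $|\arg z|\le\theta_0$. Fix $\theta\in(\pi/2,\pi-\theta_0)$. If $|\arg\gl|\le\theta$ and $\|\psi\|_2=1$, then
\[
|\langle(1+\gl\sA)\psi,\psi\rangle|\ge\sin(\theta+\theta_0).
\]
As $\sA$ is compact, $(1+\gl\sA)^{-1}$ exists and is uniformly bounded for such $\gl$. In particular $D(\gl)\ne0$.

Finally, $\ell(\psi):=((\sW\sM)^\sigma\sW\sM^{1/2}\psi)(0)$ is a bounded functional on $L^2$, by \eqref{smoothing}. Relations \eqref{ratio} and \eqref{mop} give
\[
\frac{N(\gl)}{D(\gl)}=\sum_{n\le\sigma+1}m_n(-\gl)^n+(-\gl)^{\sigma+2}\,\ell\big((1+\gl\sA)^{-1}\sM^{1/2}\sW\chi\big),
\]
first near $0$ and then, by analytic continuation, in the whole sector. This yields the polynomial bound.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) The process $Y$ is nondecreasing in its starting point. So the norm of $Q_t$ on bounded functions is $\PP_0(T>t)$, which equals $e^{-\kappa t+o(t)}$ by \eqref{kappa}.

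Relations \eqref{hU} and \eqref{R0} give $h\ge cR1$ on $[0,1]$, and $\beta\psi\ge cR\psi(0)$ for $\psi\ge0$. With Lemma \ref{semigroup} we get
\[
\PP_0(T>t)\ge\PP(b_1>t)\ge c^2RQ_tR1(0)=\frac{c^2}2\EE_0\big((T-t)_+^2\big)\ge\frac{c^2}2\PP_0(T>t+1).
\]
Since $f$ is nonincreasing on $(0,\infty)$,
\[
f(x+1)\le\PP(b_1>x)\le xf(x)+\PP(b_1>2x).
\]
Hence $x^{-1}\log f(x)\to-\kappa$. It follows that the Laplace transform of $F_d$ has abscissa of convergence $-\kappa$. For a positive measure the abscissa is a singular point of the transform, so $D(-\kappa)=0$.

Now let $D(\zeta)=0$. By \eqref{Ddet}, $-1/\zeta$ is an eigenvalue of $\sA$, and hence of $\sW\sM$, on $L^2$. By \eqref{smoothing}, the eigenfunction of $\sW\sM$ is bounded. In the original coordinates we obtain $\psi\ne0$ with $\psi=-\zeta VU\psi$ and $|\psi(x)|\le C x^{-\gep}\le C\psi_0(x)$.

The function $\varphi:=U\psi$ is then nonzero and bounded, and $\varphi=-\zeta R\varphi$. Thus $Q_t\varphi=-\zeta\int_t^\infty Q_r\varphi\,dr$, which forces $Q_t\varphi=e^{\zeta t}\varphi$. Comparing with the norm of $Q_t$, we get $\re\zeta\le-\kappa$.

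(ii) The Laplace transform of $f1_{(0,\infty)}$ is $G(\gl):=c\,(1-N(\gl)/D(\gl))/\gl$. It is analytic at $0$, and it is analytic and polynomially bounded in the sector of Lemma \ref{dets}. Let $\Lambda$ be the boundary of that sector, oriented upwards. Then
\begin{equation}\label{inversion}
f(x)=\frac1{2\pi i}\int_\Lambda e^{\gl x}G(\gl)\,d\gl\qquad(x>0).
\end{equation}
To see this, apply the inversion formula to $\gl^{-n}G(\gl)$ with $n$ large, bend the contour to the left, and differentiate $n$ times. This gives \eqref{inversion} almost everywhere. It then holds everywhere, because $f$ is monotone and the right side is continuous.

All zeros of $D$ lie to the left of $\Lambda$, so each half-plane $\re\gl\ge-r$ contains finitely many. Choose $r'>r$ so that no zero has real part in $[-r',-r)$. Replace the part of $\Lambda$ in $\re\gl>-r'$ by a vertical segment. The residues picked up are the $e_\zeta(x)$, and the remaining integral is $O(e^{-r'x})$.

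(iii) For $\ga>1$, the functions $N$ and $D$ are Fredholm determinants of trace class operators. Hence they are bounded by $e^{o(|\gl|)}$ \cite[Lemma 3.3]{SM}. Cartan's minimum modulus estimate \cite[Lecture 11]{LE} then provides radii $r_k\to\infty$ with $|D|\ge e^{-o(r_k)}$ on $|\gl|=r_k$.

On the arc of this circle to the left of $\Lambda$ we have $|e^{\gl x}G(\gl)|\le e^{-xr_k|\cos\theta|+o(r_k)}$. In \eqref{inversion}, replace the part of $\Lambda$ inside the circle by this arc, and let $k\to\infty$.
\end{proof}

\begin{proof}[Justification of Remarks \ref{rembias} and \ref{remML}]
The inequality $B+B'>1$ is equivalent to $\Xi:=\frac{B}{1-B}\frac{B'}{1-B'}>1$. Each factor is distributed as the ratio of two independent gamma variables, of shapes $p$ and $q$. Raising a shape amounts to adding an independent gamma variable, and this gives the strict monotonicity. For $p=q$ the probability is $1/2$ by symmetry.

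For $p=1$ the probability is $\EE(B^q)=\Gamma(\ga)^2/\Gamma(2\ga-1)$. For $p+q=1$, the variable $\Xi$ has density $\pi^{-2}\sin^2(\pi p)\,z^{p-1}(\log z)/(z-1)$. Expanding in powers of $1/z$ and integrating over $(1,\infty)$ gives the stated series.

If $q=1$, then $\ga>1$ and $\tilde g(s)=-\Gamma(s)/\Gamma(\ga+s)$. In the $n$th integral of \eqref{Z}, with $\varphi=\tilde g$ and $L=\infty$, replace $\gep$ by a complex number $z$ with $\re z>0$. The result is analytic in $z$ and invariant under imaginary translations, so it is constant. It tends to $0$ as $z\to+\infty$. Hence $N_{p,1}\equiv1$.
\end{proof}

\section{Some lemmata on the paths}\label{lemmata}

\begin{lemma}\label{shape}
Almost surely, on every downward slope $[x_k,x_{k+1}]$ we have
\[
w_{x_{k+1}}\le w\le w_{x_k},\qquad w_{x_k}-w_{x_{k+1}}\ge1,
\]
and $w_{r'}-w_r\le1$ whenever $x_k\le r\le r'\le x_{k+1}$.
\end{lemma}

\begin{proof}
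The first two claims are in Fact \ref{paths}(iii). Suppose that $w_{r'}-w_r>1$. By Fact \ref{paths}(i), $w$ attains its infimum over $[x_k,r']$ at some point $z$. Then $w_z+1<w_{r'}\le w_{x_k}$. So $z$ is a $1$-minimum in $(x_k,x_{k+1})$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{palm}]
We use the stopping times of \cite{NP}. Let $\tau_0:=0$. For even $k$, let $\tau_{k+1}$ be the first time $t>\tau_k$ with $w_t-\inf_{[\tau_k,t]}w\ge1$, and let $z_k$ be the point where $w$ is minimal on $[\tau_k,\tau_{k+1}]$. For odd $k$, make the same definitions with $-w$ in place of $w$.

Let $k$ be odd. On $[z_{k-1},\tau_k)$ the path stays in $[w_{z_{k-1}},w_{z_{k-1}}+1)$, while $w_{\tau_k}\ge w_{z_{k-1}}+1$. Hence $z_k$ is a $1$-maximum, as the points $z_{k-1}$ and $\tau_{k+1}$ show, and $w$ has no fall of size $1$ or more within $[z_{k-1},z_k]$. The symmetric statements hold for even $k\ge2$.

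By Fact \ref{paths}(ii) and (iii), the points $z_1,z_2,\dots$ are therefore all the $1$-extrema in $[z_1,\infty)$. For the same reason $[\tau_1,z_1)$ contains no $1$-maximum. The interval $[0,\tau_1)$ contains at most one, since $w$ has no rise of size $1$ or more there. So the number of $1$-maxima in $[0,n]$ differs by at most $2$ from the number of $k\ge1$ with $\tau_{2k}\le n$.

By the strong Markov property, $(\tau_{2k})$ is a renewal sequence. By regularity, $\tau_1=T$ almost surely under $\PP_0$. Applying \eqref{R0} to $w$ and to $-w$, we get
\[
\EE(\tau_2)=\frac q{\ga c}+\frac p{\ga c}=\frac1c .
\]
The elementary renewal theorem shows that the $1$-maxima have intensity $c$. By alternation, so do the $1$-minima.

By stationarity, the pairs $(z,l)$ formed by the left endpoint and the length of a downward slope have mean measure $c\,dz\,dF_d(l)$. For $t\ge0$, the number of pairs with $t-l<z\le0$ is the indicator of $\{b_1>t\}$. Thus
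\[
\PP(b_1>t)=c\int(l-t)_+\,dF_d(l)=c\int_t^\infty(1-F_d(x))\,dx .
\]
The same argument with upward slopes gives $\PP(b_1\le-t)=c\int_t^\infty(1-F_u(x))\,dx$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{semigroup}]
We summarize the path before time $0$ and the path after time $t$ by one number each. For $x\in(0,1)$, exactly one of the following holds:
\begin{align}
&\text{for some }r<0,\quad w_r<-x\ \text{ and }\ w\le1-x\text{ on }[r,0];\label{a1}\\
&\text{for some }r<0,\quad w_r>1-x\ \text{ and }\ w\ge-x\text{ on }[r,0].\label{a2}
\end{align}
Condition \eqref{a1} persists when $x$ decreases. So there is $\xi\in[0,1]$ such that \eqref{a1} holds for $x<\xi$ and \eqref{a2} holds for $x>\xi$. (This is the variable behind the duality between absorbing and reflecting barriers, cf.\ \cite{SD}.)

In the same way there is $\eta\in[0,1]$ such that the first of the next two conditions holds for $0<y<\eta$, and the second for $\eta<y<1$:
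\begin{align}
&\text{for some }r'>t,\quad w_{r'}>w_t+y\ \text{ and }\ w\ge w_t+y-1\text{ on }[t,r'];\label{b1}\\
&\text{for some }r'>t,\quad w_{r'}<w_t+y-1\ \text{ and }\ w\le w_t+y\text{ on }[t,r'].\label{b2}
\end{align}
The variables $\xi$, $\eta$ and the path $w|_{[0,t]}$ are independent. By Fact \ref{potential}(i) and time reversal, \eqref{a1} has probability $1-h(1-x)=\PP(B>x)$. Likewise \eqref{b1} has probability $\PP(B>y)$. So $\xi$ and $\eta$ both have law $\beta$.

Let $\Delta$ be the largest of the four numbers
\begin{equation}\label{four}
\sup_{0\le v\le v'\le t}(w_{v'}-w_v),\qquad \xi+\sup_{[0,t]}w,\qquad \eta+w_t-\inf_{[0,t]}w,\qquad \xi+w_t+\eta .
\end{equation}
We claim that, up to null sets,
\begin{equation}\label{sandwich}
\{\Delta<1\}\subset\{b_1>t\}\subset\{\Delta\le1\}.
\end{equation}

Suppose that $b_1>t$, so that $[x_0,x_1]$ is a downward slope containing $[0,t]$. By Lemma \ref{shape}, the first number in \eqref{four} is at most $1$. Take $0<x<\xi$ and $0<y<\eta$, with $r,r'$ as in \eqref{a1} and \eqref{b1}. Then
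\begin{equation}\label{bounds}
w\le1-x\text{ on }[0,x_1],\qquad w\ge w_t+y-1\text{ on }[x_0,t].
\end{equation}
Indeed, if $r\ge x_0$, Lemma \ref{shape} gives $w\le w_r+1<1-x$ on $[0,x_1]$. If $r<x_0$, it gives $w\le w_{x_0}\le1-x$ there. The second bound is obtained in the same way from $r'$ and $x_1$.

We also have $x+w_t+y\le1$. If $r'\le x_1$ or $r\ge x_0$, this follows by evaluating \eqref{bounds} at $r'$ or at $r$, respectively. In the remaining case it follows from
\[
1\le w_{x_0}-w_{x_1}\le(1-x)-(w_t+y-1).
\]
Letting $x\uparrow\xi$ and $y\uparrow\eta$, we conclude that $\Delta\le1$.

Replacing $w$ by $-w$ turns $\xi,\eta$ into $1-\xi,1-\eta$. So we have also shown that
\begin{equation}\label{upward}
\xi+w_t+\eta\ge1\quad\text{if $[x_0,x_1]$ is an upward slope and }x_1>t.
\end{equation}

Now suppose that $\Delta<1$. Choose $x\in(\xi,1)$ and $y\in(\eta,1)$ so that the numbers \eqref{four} stay below $1$ when $x,y$ replace $\xi,\eta$. Take $r,r'$ as in \eqref{a2} and \eqref{b2}, and let $z\in[0,t]$.

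We have $w_r>1-x>w_z$, and $w>w_z-1$ on $[r,z]$. So $z$ is not a $1$-maximum. Similarly, $w_{r'}<w_t+y-1<w_z$, and $w<w_z+1$ on $[z,r']$. So $z$ is not a $1$-minimum either. Hence $x_1>t$, and by \eqref{upward} the slope $[x_0,x_1]$ is downward. Thus $b_1=x_1>t$, which proves \eqref{sandwich}.

The last three numbers in \eqref{four} have continuous laws. By scaling, the first has an atom at $1$ for at most countably many $t$. Fix any other $t$, and let $Y$ be the reflected process started at $\xi$. Then $\Delta=\max\{\sup_{[0,t]}Y,\ Y_t+\eta\}$, so
\[
\PP(b_1>t)=\PP(T>t,\ \eta<1-Y_t)=\EE(h(Y_t);T>t)=\beta Q_th .
\]
Both ends of this identity are right continuous in $t$, so it holds for all $t\ge0$.
\end{proof}

\begin{proof}[Extension of Fact \ref{potential} to all parameters]
Let $(p_n,q_n)\to(p,q)\in(0,1]^2$, with $p_n,q_n<1$ and $p_n+q_n\ne1$. The exponents in \eqref{exponent} converge. Hence the processes, and their reflections, converge in law in the Skorohod topology.

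By regularity and Fact \ref{paths}(i), the limit process passes strictly beyond a given level at the first time that it or its left limit reaches that level. The same is true of its reflection at level $1$. Therefore the side of exit from $[0,1]$, and $\int_0^T\psi(Y_t)\,dt$ for continuous $\psi$, are almost surely continuous functionals of the path.

Moreover $\PP_x(T>j)\le\PP(w_1\le1)^j$ for integer $j$, and $\PP(w_1\le1)$ stays bounded away from $1$ along the sequence. This gives uniform integrability. So the exit probability for $0<x<1$, and $R\psi(x)$ for $0\le x<1$, converge. The expressions $h(x)$ and $UV\psi(x)$ are continuous in $(p,q)$, so both identities pass to the limit. At the remaining endpoints they hold by regularity.
\end{proof}

\end{document}
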